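\documentclass[11pt]{article}
\usepackage{float,amsmath,amsthm,amssymb,enumerate,geometry}
\usepackage{hyperref}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{How to Reconstruct a Smooth Surface\\ From its Branching Curve in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a nonsingular surface in a projective space of any dimension can be computed from the branching curve of a generic projection to $\PP^2$ alone, with the classical exception of the Veronese quartic. Over $\QQ$, the algorithm is deterministic and runs in polynomial time. The key is a linear system, read off at the cusps, which determines how the surface bends along the viewing rays.
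\end{abstract}

\section*{Introduction}

Let $B\subset\PP^2$ be the branching curve of an unknown projection $f:S\to\PP^2$ of an unknown nonsingular surface. We want to compute $S$ and $f$ from the equation of $B$. Hoxhaj and Schicho~\cite{HS} solved this problem for generic maps $\PP^2\to\PP^2$, that is, for generic projections of Veronese surfaces. They give no complexity bound, and their last step needs a black box producing rational points. We solve the problem for all nonsingular surfaces, over the ground field and in polynomial time (Theorem~\ref{thm:main}). We also drop the assumption that $B$ has only nodes and cusps, and we recognize the curves for which no solution exists.

In computer vision, $B$ is the apparent contour of a surface in $\PP^3$ with normalization $S$. Nonsingular surfaces in $\PP^3$ were treated by Segre~\cite{Segre}, d'Almeida~\cite{dAlmeida} and Forsyth~\cite{Forsyth}. The algorithm of Gallet, Lubbes, Schicho and Vr\v{s}ek~\cite{GLSV19} allows ordinary singularities, but it needs the image of the singular curve as a second input. So does the characterization of branching curves in~\cite{FLLT}. The only other algorithms we know that work from $B$ alone, apart from general elimination or exhaustive search, are for scrolls (see~\cite{GLSV21}) and for Veronese surfaces~\cite{HS}.

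Uniqueness of the solution is the subject of Chisini's conjecture~\cite{Chisini}. For branching curves with nodes and cusps, it was proved by Kulikov~\cite{K99} and Nemirovski~\cite{Nem} for covers of degree at least $12$, and by Kulikov~\cite{K08} for generic projections of degree at least $5$. For worse singularities, see~\cite{MP} and the survey~\cite{K23}. These proofs apply the Hodge index theorem to the fibre product of two solutions, and they do not construct a solution. Our algorithm does not use them. It gives a constructive proof of the theorem in~\cite{K08} and extends it to all projections whose ramification curve is nonsingular and birational to $B$.

As in~\cite{HS}, we begin with the linear normalization of $B$. It provides a depth function $z$ on the ramification curve $R$, and we have to extend $z$ to $S$. Catanese~\cite{Catanese} showed that $B$ determines the cover up to a finite, but exponentially large, number of choices of signs along $R$. Our main observation is that no search through these signs is needed. The square of the derivative of $z$ across $R$ does not depend on them. Suitably normalized, it is a rational function $q$ on $B$ whose principal parts at the cusps can be computed from $B$. A theorem of Wahl~\cite{Wahl} implies that these principal parts determine $q$, except for scrolls and for the Veronese quartic. Halving a divisor obtained from $q$ gives the normal bundle of $R$ in $S$. Using a regularity theorem of Lazarsfeld~\cite{Laz}, we then obtain the polar of a model of $S$ in $\PP^3$ as a characteristic polynomial. Finally we pass from the polar to the surface, as in the classical case~\cite{dAlmeida}.

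The method needs the depth function. It does not apply to covers whose branching curve is linearly normal; in degree at least $3$, such covers are not projections of any surface. We do not know a polynomial time algorithm for them. Our results are theoretical, and we have not implemented the algorithm.

Section~1 specifies the problem and states the main theorem. Section~2 separates the two exceptional cases from the others. In Section~3 we compute $q$ and the normal bundle. In Section~4 we compute the surface, and the map itself if the surface is a plane. Section~5 adds a test for existence and bounds the running time.

\section{Admissible Covers and their Branching Curves}

Let $k$ be a field of characteristic zero. For the algorithms, we assume that we can compute in $k$ and factor polynomials over its finite extensions. Varieties and maps are considered over the algebraic closure $\bar k$.

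A {\em cover} is a finite morphism $f:S\to\PP^2$ of degree $N\ge2$ from a nonsingular irreducible projective surface. Its {\em ramification curve} $R$ is the zero scheme of the Jacobian determinant, and its {\em branching curve} is $B=f(R)$. We call $f$ {\em admissible} if
\begin{itemize}
\item the scheme $R$ is nonsingular and irreducible;
\item the map $R\to B$ is birational.
\end{itemize}
Then $R$ is the normalization of $B$. These are two of the three genericity conditions in~\cite{HS}. A generic projection of a nonsingular surface other than a plane is admissible by \cite[Theorem~1.1]{CF}. Two covers $f_1,f_2$ are {\em right equivalent} if $f_2=f_1\circ t$ for an isomorphism $t$. A {\em planar map of polynomial degree $d$} is a cover $\PP^2\to\PP^2$ given by three forms of degree $d$.

We use coordinates $(x_0:x_1:x_2)$ in the image plane and set $x=x_1/x_0$, $y=x_2/x_0$. Let $H$ be the pullback to $S$ of the line $x_0=0$, so that $R\sim K_S+3H$. Let $b=\deg B$, and let $\pi$ be the genus of the preimage of a general line. For an admissible cover, the Hurwitz formula gives
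\begin{equation}\label{eq:hurwitz}
b=H\cdot R=2N-2+2\pi .
\end{equation}

An irreducible plane curve of degree at least $2$ is {\em linearly normal} if the pullback of $\OO(1)$ to its normalization has only three independent sections. If $f$ is admissible and $N\ge3$, then $(H-R)\cdot H<0$ by~\eqref{eq:hurwitz}, so the sections of $\OO_S(H)$ restrict injectively to $R$. Therefore {\em $B$ is not linearly normal whenever $N\ge3$ and $h^0(S,H)\ge4$}. This holds for all admissible planar maps. More generally, it holds for every admissible cover of degree at least $3$ which is a morphism to some $\PP^r$, with image not contained in a plane, followed by a projection whose center misses the image.

An {\em equation} of a cover is an absolutely irreducible polynomial $G(x,y,Z)$ such that $\bar k(S)$ is generated over $\bar k(x,y)$ by a root of $G$. It determines the cover up to right equivalence, because $S$ is the normalization of $\PP^2$ in this field. Our problem is the following.

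\floatname{algorithm}{Problem}
\renewcommand{\thealgorithm}{DiscToCover}
\begin{algorithm}[H]
\caption{}
\begin{algorithmic}[1]
\Require an absolutely irreducible plane curve $B$ over $k$ which is not linearly normal and not dual to a nonsingular cubic.
\Ensure an equation of an admissible cover with branching curve $B$, or the answer that there is no such cover.
\end{algorithmic}
\end{algorithm}

The dual of a nonsingular cubic is the branching curve of four admissible covers. They are classical, see \cite{Chisini,Catanese} and \cite[Section~2]{HS}.

\begin{theorem}\label{thm:main}
Let $B$ be as in Problem DiscToCover.
\begin{enumerate}[(a)]
\item Up to right equivalence, there is at most one admissible cover with branching curve $B$.
\item Algorithm DiscToCover in Section~5 decides whether this cover exists. If it does, the algorithm computes an equation with coefficients in $k$.
\item One can also decide whether the cover is right equivalent to a planar map. If it is, and $d$ is the polynomial degree, one can compute three forms defining the map. Their coefficients lie in $k$ if $3\nmid d$, and in an extension of degree less than $d^4$ if $3\mid d$.
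\item For $k=\QQ$, all these computations are deterministic. The number of bit operations is polynomial in $b$ and in the bit length of the coefficients of the equation of $B$.
\end{enumerate}
\end{theorem}

For $3\mid d$, an extension in (c) cannot be avoided in general (Proposition~\ref{prop:sb}).

We now fix notation that depends only on an irreducible curve $B$ of degree $b\ge2$, with normalization $R$. A point $P\in R$ is a branch of $B$; it has a multiplicity $m_P$ and a tangent line. After a linear change of coordinates over $k$, we may assume that the line $x_0=0$ meets $B$ in $b$ distinct points, and that $(0:0:1)$ lies neither on $B$ nor on the tangent of a singular branch. Let $p=dy/dx\in k(B)$ be the slope. We define three effective divisors on $R$:
\[
A:=\text{the pullback of the line }x_0=0,\qquad T:=\text{the polar divisor of }p,\qquad \Gamma:=\sum_P(m_P-1)P .
\]
They are defined over $k$ and have pairwise disjoint supports. The function $x$ has simple poles at $A$, and $dy$ is regular and nonzero at the points of $T$. Hence
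\begin{equation}\label{eq:dx}
\dv(dx)=\Gamma+T-2A .
\end{equation}
The tangent line has coordinates
\[ \xi=(\xi_0,\xi_1,\xi_2):=(xp-y,\,-p,\,1), \]
and $\min_i\ord_P\xi_i=-\ord_PT$ for all $P$. In particular, $\deg T$ is the class of $B$. For a divisor $D$ on $R$, we write $L(D)$ for the space of functions $u$ with $\dv(u)+D\ge0$, together with $0$. If $D$ is defined over $k$, then $L(D)$ has a basis in $k(B)$.

\begin{lemma}\label{lem:local}
Let $f$ be admissible and $P\in R$. Then $df_P$ has rank one, and its image is the tangent direction of the branch $P$.

If $P$ is not in the support of $A+T$, then $S$ has local coordinates $(x,w)$ at $P$. Write $y=g(x,w)$. Then $R$ has the equation $g_w=0$, and on $R$ we have
\begin{equation}\label{eq:local}
p=g_x,\qquad g_{ww}\,dw=-g_{xw}\,dx,\qquad dp=g_{xw}\,dw+g_{xx}\,dx .
\end{equation}
If $P$ is in the support of $\Gamma$, then $w$ is a local coordinate on $R$, and $dp$ does not vanish at $P$.
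\end{lemma}

\begin{proof}
If $df_P=0$, then the Jacobian determinant vanishes to order two, and $R$ is singular. So the rank is one. Take any affine coordinates $x,y$ near $f(P)$ such that $dx$ is nonzero on $S$ at $P$, and complete $x$ to local coordinates $(x,w)$. The Jacobian determinant is $g_w$. On $R$ we have $dy=g_x\,dx$, which is the first formula. The others follow by differentiating $g_w=0$ and $p=g_x$. The image of $df_P$ is spanned by $(1,g_x)=(1,p)$, so it is the tangent direction. Consequently our fixed coordinates can be used whenever $P$ is not in the support of $A+T$.

If $m_P>1$, then $dx$ vanishes on $R$ at $P$, so $w$ is a local coordinate on $R$. By~\eqref{eq:local}, $g_{ww}(P)=0$. As $R$ is nonsingular, we get $g_{xw}(P)\ne0$, and so $dp\ne0$ at $P$.
\end{proof}

Outside the exceptional cases of the next section, we proceed as follows.

\floatname{algorithm}{Strategy for Algorithm}
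\renewcommand{\thealgorithm}{DiscToCover}
\begin{algorithm}[H]
\caption{}
\begin{algorithmic}[1]
\State {\bf Choose} a depth function $z\in L(A)$ which is linearly independent of $1,x,y$.
\State {\bf Compute} a divisor $\Theta$ of the normal bundle of $R$ in $S$ (Section~3).
\State {\bf Compute} the minimal polynomial $G$ of $z$ as a function on $S$ (Section~4).
\State {\bf Test} whether $G$ defines an admissible cover with branching curve $B$ (Section~5).
\end{algorithmic}
\end{algorithm}

\section{Scrolls and Maps of Polynomial Degree Two}

We call an admissible cover {\em exceptional} if $K_S+H$ is not nef. In this section we show that this property can be read off from $B$. The {\em tangent scroll} of $B$ is the $\PP^1$-bundle
\[ \Sigma_B:=\{(P,Q)\in R\times\PP^2 \mid Q \text{ lies on the tangent of } P\} \]
over $R$, together with its projection to $\PP^2$. This is a cover of degree $\deg T$, called a dualizing cover in~\cite{K23}.

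\begin{lemma}\label{lem:exc}
An exceptional cover is right equivalent to the tangent scroll of $B$ or to a planar map of polynomial degree two. In the second case, $B$ is dual to a nonsingular cubic.
\end{lemma}

\begin{proof}
By the cone theorem, $K_S+H$ is negative on a $K_S$-negative extremal ray. On a surface, such a ray is spanned by a $(-1)$-curve, by a fibre of a $\PP^1$-bundle structure, or by a line in $S=\PP^2$ \cite[Theorem~2.1]{Mori}. This curve $C$ has $-K_S\cdot C=1,2,3$, respectively, and we need $0<H\cdot C<-K_S\cdot C$. As $N\ge2$, either $f$ is a planar map of polynomial degree two, or $S$ is a $\PP^1$-bundle whose fibres are mapped isomorphically to lines.

In the bundle case, $R\cdot C=1$, so $R$ is a section. By Lemma~\ref{lem:local}, the fibre through $P\in R$ is mapped to the tangent of $P$. This identifies $S$ with $\Sigma_B$.

In the planar case, $R$ is a nonsingular cubic, so the dual curve of $B$ has geometric genus one. The tangents of $B$ pull back to singular conics. Hence the dual curve is contained in the discriminant of the net of conics, which is a cubic. So it is a nonsingular cubic.
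\end{proof}

\begin{lemma}\label{lem:extend}
If $f$ is admissible and not exceptional, then the restriction $H^0(S,H)\to L(A)$ is bijective, and $b\ge2N$.
\end{lemma}

\begin{proof}
The divisor $R-H\sim(K_S+H)+H$ is ample. By Kodaira vanishing, $H^i(S,H-R)=0$ for $i=0,1$. Moreover, $b=(K_S+H)\cdot H+2N\ge 2N$.
\end{proof}

We use the following case of Wahl's theorem~\cite{Wahl}. If $H$ is an ample divisor on a nonsingular projective surface $S$ in characteristic zero, and the twisted tangent bundle $\mathcal T_S(-H)$ has a nonzero section, then $S=\PP^2$ and $H$ is linearly equivalent to a line.

\begin{prop}\label{prop:vanishing}
An admissible cover is exceptional if and only if $L(A-T)\ne0$.
\end{prop}

\begin{proof}
Note that $u\in L(A-T)$ if and only if $u\xi_0,u\xi_1,u\xi_2\in L(A)$.

Let $f$ be exceptional. If $S=\Sigma_B$, then $N=\deg T$. The preimage of a general line is a section of the bundle, so $\pi$ is the genus of $R$. By~\eqref{eq:hurwitz}, $\deg(A-T)=N-2+2\pi\ge\pi$, and $L(A-T)\ne0$ by Riemann--Roch. If $f$ is given by three quadrics, then their $3\times3$ Jacobian matrix has rank two along $R$, with left kernel spanned by $\xi$. The entries of the adjugate matrix are quadrics, hence sections of $\OO_S(H)$. One of its rows restricts to $u\xi$ with $u\ne0$, and so $u\in L(A-T)$.

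Now suppose that $f$ is not exceptional and that $0\ne u\in L(A-T)$. By Lemma~\ref{lem:extend}, the functions $u\xi_i$ extend to sections $z_i\in H^0(S,H)$. Let $\mathcal P$ be the bundle of $1$-jets of sections of $\OO_S(H)$. The sequence
\[ 0\to\Omega_S(H)\to\mathcal P\to\OO_S(H)\to0 \]
does not split, because its class is a nonzero multiple of $c_1(H)\in H^1(S,\Omega_S)$, see~\cite{Atiyah}. Consider the section
\[ \alpha:=\sum_{i=0}^2 z_i\otimes j^1(f^*x_i)\in H^0(S,\mathcal P(H)). \]
Outside $R$, the three jets form a basis of $\mathcal P$, so $\alpha\ne0$. For $P\in R$, the linear form $\sum_i z_i(P)x_i$ vanishes on the tangent of $P$. By Lemma~\ref{lem:local}, the $1$-jet of its pullback is zero at $P$. So $\alpha$ vanishes along $R$, and it is a nonzero section of $\mathcal P(H-R)$.

We have $2H-R\sim-K_S-H$ and $\Omega_S(-K_S)\cong\mathcal T_S$. Twisting the jet sequence by $H-R$ therefore gives
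\[ 0\to\mathcal T_S(-H)\to\mathcal P(H-R)\to\OO_S(-K_S-H)\to0 . \]
Since $H^2\ge2$, Wahl's theorem shows that $\alpha$ maps to a nonzero section of $\OO_S(-K_S-H)$. As $K_S+H$ is nef, this section has no zeroes. Then $\alpha$ splits the sequence, a contradiction.
\end{proof}

If $L(A-T)\ne0$ and $B$ is not dual to a nonsingular cubic, then the tangent scroll is the only candidate. The next lemma settles this case.

\begin{lemma}\label{lem:scroll}
The tangent scroll is admissible with branching curve $B$ if and only if $3\deg T+\deg\Gamma=3b$. If $\check F$ is the homogeneous equation of the dual curve, then $\check F(xZ-y,-Z,1)$ is an equation of the tangent scroll.
\end{lemma}

\begin{proof}
Let $t$ be a local coordinate on $R$. In suitable affine coordinates, the map $\Sigma_B\to\PP^2$ is $(t,X)\mapsto(X,\,y(t)+p(t)(X-x(t)))$. Its Jacobian determinant is $\pm p'(t)(X-x(t))$. So the ramification divisor contains the section formed by the points of tangency, which maps birationally to $B$. There is nothing else in this divisor if and only if its intersection number with $H$ is $b$. By the Hurwitz formula for the preimage of a general line, which is isomorphic to $R$, and by~\eqref{eq:dx}, this number is $2\deg T+(\deg\Gamma+\deg T-2b)$. This proves the first statement.

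The line through $(x,y)$ with slope $Z$ has coordinates $(xZ-y:-Z:1)$. The second statement follows because $R$ maps birationally to the dual curve.
\end{proof}

\section{The Normal Bundle of the Ramification Curve}

In this section and the next one, $f$ is admissible and not exceptional, and $B$ is not linearly normal. Let $\Lambda$ be the space spanned by $1,x,y$. We fix a function $z\in L(A)\setminus\Lambda$ defined over $k$. By Lemma~\ref{lem:extend}, it extends uniquely to a rational function in $H^0(S,H)$, which we also call $z$. The derivations $\partial/\partial x$ and $\partial/\partial y$ extend from $\bar k(x,y)$ to $\bar k(S)$, and we write $z_x,z_y$ for the derivatives of $z$.

\begin{lemma}\label{lem:zy}
We have $\dv(z_y)=D-R$ with an effective divisor $D$ that does not contain $R$. Its restriction $\Theta:=D|_R$ satisfies $\Theta\ge T$.
\end{lemma}

\begin{proof}
Consider the functions $\zeta_0=z-xz_x-yz_y$, $\zeta_1=z_x$ and $\zeta_2=z_y$. They are the partial derivatives of $x_0z$ with respect to $x_0,x_1,x_2$. The function $x_0z$ is regular on the pullback to $S$ of the cone $\mathbb A^3\setminus\{0\}\to\PP^2$. Outside $R$, this pullback is \'etale over $\mathbb A^3$. Hence the $\zeta_i$ are regular on $S\setminus R$.

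In the coordinates of Lemma~\ref{lem:local}, write $z=h(x,w)$. By the chain rule,
\begin{equation}\label{eq:chain}
z_y=\frac{h_w}{g_w},\qquad z_x=h_x-g_xz_y .
\end{equation}
So the $\zeta_i$ have at most simple poles along $R$. If $z_y$ had no pole along $R$, then all $\zeta_i$ would be regular on $S$ and hence constant. Then $z=\zeta_0+x\zeta_1+y\zeta_2$ would be in $\Lambda$. This proves the first statement.

It follows that $\dv(z_x/z_y)\ge-D$. By~\eqref{eq:chain} and~\eqref{eq:local}, the restriction of $z_x/z_y$ to $R$ is $-p$. Therefore $T\le\Theta$.
\end{proof}

Since $D\sim R$, the line bundle $\OO_R(\Theta)$ is the normal bundle of $R$. The $2$-form $dy\wedge dx$ has divisor $R-3H$ on $S$, so $z_y^2\,dy\wedge dx$ has divisor $2D-3H-R$. We define a nonzero rational function $q$ on $R$ by taking the Poincar\'e residue:
\[ q\,dx:=\operatorname{Res}_R\bigl(z_y^2\,dy\wedge dx\bigr). \]
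This differential has divisor $2\Theta-3A$. Together with~\eqref{eq:dx}, we obtain
\begin{equation}\label{eq:theta}
2\Theta=\dv(q)+\Gamma+T+A .
\end{equation}
This is an equality of divisors, not only of divisor classes. So $q$ determines $\Theta$ without any ambiguity by $2$-torsion.

In local coordinates, we have
\[ z_y^2\,dy\wedge dx=\frac{h_w^2}{g_w}\,dw\wedge dx=\frac{h_w^2}{g_{ww}}\,\frac{dg_w}{g_w}\wedge dx,
\qquad\text{hence}\qquad q=\frac{h_w^2}{g_{ww}}\Big|_R . \]
This gives $q$ a geometric meaning. Let $(x^*,y^*,z^*)$ be a general point of $R$. The plane $x=x^*$ cuts the surface in the curve $y=y^*+(z-z^*)^2/(2q)+\cdots$, so $q$ is its signed radius of curvature.

\begin{theorem}\label{thm:q}
The function $q$ is the unique element of $L(A-T+\Gamma)$ such that
\[ q+\frac{dz}{dx}\cdot\frac{dz}{dp} \]
is regular at all points of $\Gamma$. Here the differentials are taken on $R$.
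\end{theorem}

\begin{proof}
By~\eqref{eq:theta} and Lemma~\ref{lem:zy}, $\dv(q)\ge T-\Gamma-A$. Let $P$ be a point of $\Gamma$. By Lemma~\ref{lem:local}, $w$ is a local coordinate on $R$; we denote the derivative along $R$ with respect to $w$ by a prime. Then $x'(P)=0$ and $p'(P)\ne0$. From $z'=h_w+h_xx'$ and~\eqref{eq:local}, we get
\[ q=\frac{h_w^2}{g_{ww}}=-\frac{1}{x'}\cdot\frac{(z'-h_xx')^2}{p'-g_{xx}x'} . \]
The last fraction is congruent to $z'^2/p'$ modulo $x'$ in the local ring of $R$ at $P$. So $q+z'^2/(x'p')$ is regular at $P$.

The difference of two functions with the stated properties lies in $L(A-T)$. This space is zero by Proposition~\ref{prop:vanishing}.
\end{proof}

The condition in Theorem~\ref{thm:q} is an inhomogeneous linear system over $k$ that involves only $B$ and the restriction of $z$ to $R$. So $q$ and $\Theta$ are defined over $k$, and the following algorithm is correct.

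\floatname{algorithm}{Algorithm}
\renewcommand{\thealgorithm}{NormalBundle}
\begin{algorithm}[H]
\caption{}
\begin{algorithmic}[1]
\Require the branching curve $B$ of a non-exceptional admissible cover, and $z\in L(A)\setminus\Lambda$.
\Ensure the divisor $\Theta$.
\Statex
\State {\bf Compute} a basis of $L(A-T+\Gamma)$.
\State {\bf Solve} for the element $q$ that has the same principal parts at $\Gamma$ as $-\frac{dz}{dx}\frac{dz}{dp}$.
\State \Return $\frac12(\dv(q)+\Gamma+T+A)$.
\end{algorithmic}
\end{algorithm}

\section{Construction of the Surface and of the Planar Map}

\subsection{The Equation of the Surface}

Let $\FF=\bar k(x,y)$ and $\EE=\bar k(S)$. Let $\EE_0$ be the kernel of the trace $\tr:\EE\to\FF$, and let $G\in\FF[Z]$ be the characteristic polynomial of the multiplication by $z$ on $\EE$.

\begin{lemma}\label{lem:G}
The monodromy group of $f$ is the full symmetric group. Moreover, $G$ is a polynomial of total degree $N$ in $x,y,Z$, and it is an equation of $f$.
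\end{lemma}

\begin{proof}
The monodromy group is transitive and generated by the local monodromies around $B$. These are transpositions, since $f$ is admissible. So the group is symmetric, and there is no field strictly between $\FF$ and $\EE$.

Multiplication by $x_0z$ is a map of vector bundles $f_*\OO_S\to(f_*\OO_S)(1)$. Hence the coefficient of $Z^{N-j}$ in $G$ is a polynomial of degree at most $j$. If $z$ were in $\FF$, we would get $z=\tr(z)/N\in\Lambda$. So $\EE=\FF(z)$, and $G$ is irreducible.
\end{proof}

Thus $S$ is the normalization of the surface $G=0$ in $\PP^3$. The next lemma is a consequence of Lazarsfeld's regularity theorem for covers of projective space~\cite{Laz}. We include the short argument.

\begin{lemma}\label{lem:reg}
Let $\psi_1,\dots,\psi_n\in\EE$ be a basis of $H^0(S,R-H)$.
\begin{enumerate}[(a)]
\item The $\psi_i$ lie in $\EE_0$ and span it over $\FF$.
\item Their relations over $\FF$ are spanned by relations with coefficients in $\Lambda$.
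\item $H^0(S,R)=\bar k\oplus\sum_i\Lambda\psi_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf $\OO_S(R)$ is the inverse different, so the trace maps $f_*\OO_S(R)$ to $\OO_{\PP^2}$. If $\mathcal E$ is the kernel, then $f_*\OO_S(R)=\OO_{\PP^2}\oplus\mathcal E$, and the generic fibre of $\mathcal E$ is $\EE_0$. For all $i$ and $j$,
\[ H^i(S,R+jH)=H^i(\OO_{\PP^2}(j))\oplus H^i(\mathcal E(j)). \]
In particular, the $\psi_i$ form a basis of $H^0(\mathcal E(-1))$. By Kodaira vanishing, $H^1(S,K_S+H)=0$, so $H^1(\mathcal E(-2))=0$. Both $H^2(S,K_S)$ and $H^2(\OO_{\PP^2}(-3))$ have dimension one, so $H^2(\mathcal E(-3))=0$. Hence $\mathcal E(-1)$ is $0$-regular in the sense of Castelnuovo and Mumford. It is therefore globally generated, and $\Lambda\otimes H^0(\mathcal E(-1))\to H^0(\mathcal E)$ is surjective. This gives (a) and (c).

Let $\mathcal K$ be the kernel of the evaluation map $\OO_{\PP^2}^n\to\mathcal E(-1)$. This map is bijective on global sections, so $H^1(\mathcal K)=0$. Also $H^2(\mathcal K(-1))\cong H^1(\mathcal E(-2))=0$. Hence $\mathcal K$ is $1$-regular and $\mathcal K(1)$ is globally generated, which gives (b).
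\end{proof}

Now we return to data on the curve. Let $u_1,\dots,u_n$ be a basis of $L(\Theta-A)$. We define a space of row vectors and a quotient space by
\[ \mathcal R:=\Bigl\{\lambda\in\Lambda^n \Bigm| \sum_i\lambda_iu_i=0 \text{ on } R\Bigr\},\qquad U:=\FF^n/\FF\mathcal R , \]
where $\FF\mathcal R$ is the span of $\mathcal R$ over $\FF$. Note that $x$ and $y$ are independent variables in $\FF$.

\begin{theorem}\label{thm:polar}
The space $U$ has dimension $N-1$ over $\FF$. There is a matrix $M\in\Lambda^{n\times n}$ such that $zu_i=\sum_jM_{ij}u_j$ on $R$ for all $i$. For any such matrix, $v\mapsto vM$ induces an endomorphism of $U$, and its characteristic polynomial is
\[ \chi=\frac1N\,\frac{\partial G}{\partial Z}. \]
\end{theorem}

\begin{proof}
Set $\sigma(\psi):=(\psi/z_y)|_R$. By Lemma~\ref{lem:zy}, there are exact sequences
\[ 0\to\OO_S(jH)\to\OO_S(R+jH)\xrightarrow{\ \sigma\ }\OO_R(\Theta+jA)\to0 . \]
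For $j=-1$, Kodaira vanishing shows that $\sigma:H^0(S,R-H)\to L(\Theta-A)$ is bijective. So we may assume $\sigma(\psi_i)=u_i$ in Lemma~\ref{lem:reg}. For $j=0$, the kernel of $\sigma$ on global sections consists of the constants.

If $\lambda\in\mathcal R$, then $\sum_i\lambda_i\psi_i$ is a constant of trace zero, hence zero. The converse is clear. By Lemma~\ref{lem:reg}(a) and (b), the map $v\mapsto\sum_iv_i\psi_i$ therefore induces an isomorphism $U\to\EE_0$.

We have $z\psi_i\in H^0(S,R)$. Applying $\sigma$ to Lemma~\ref{lem:reg}(c) shows that $M$ exists. For any choice of $M$, the function $z\psi_i-\sum_jM_{ij}\psi_j$ is a constant, and taking traces shows that it equals $\tr(z\psi_i)/N$. Hence $M$ induces on $U\cong\EE_0$ the endomorphism
\[ \psi\mapsto z\psi-\tfrac1N\tr(z\psi). \]

It remains to compute the characteristic polynomial of this compression, which is a known piece of linear algebra (compare~\cite{Pereira}). Choose a basis of $\EE$ consisting of $1$ and a basis of $\EE_0$. The first coordinate function is $\frac1N\tr$. The matrix of our endomorphism is the matrix of the multiplication by $z$ with the first row and column deleted. By Cramer's rule, the upper left entry of the matrix of the multiplication by $(Z-z)^{-1}$ is $\chi/G$. The same entry is
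\[ \frac1N\tr\Bigl(\frac1{Z-z}\Bigr)=\frac{1}{NG}\,\frac{\partial G}{\partial Z}. \qedhere \]
\end{proof}

Theorem~\ref{thm:polar} determines $G$ up to a polynomial $\gamma(x,y)$ of degree at most $N$. Since $N<b$ by Lemma~\ref{lem:extend}, the condition $G(x,y,z)=0$ on $R$ determines $\gamma$. This proves that the following algorithm is correct. All its steps can be done over $k$.

\floatname{algorithm}{Algorithm}
\renewcommand{\thealgorithm}{Equation}
\begin{algorithm}[H]
\caption{}
\begin{algorithmic}[1]
\Require $B$ and $z$ as before, and the divisor $\Theta$.
\Ensure the equation $G\in k[x,y,Z]$.
\Statex
\State {\bf Compute} a basis of $L(\Theta-A)$, the space $\mathcal R$, and a matrix $M$.
\State {\bf Compute} the characteristic polynomial $\chi$ of $M$ on $U$, and set $N:=\dim U+1$.
\State {\bf Let} $G^*:=N\int_0^Z\chi\,dZ$.
\State {\bf Solve} for $\gamma\in k[x,y]$ of degree at most $N$ such that $G^*(x,y,z)+\gamma=0$ in $k(B)$.
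\State \Return $G^*+\gamma$.
\end{algorithmic}
\end{algorithm}

\begin{example}
Let $a,c\in k[x,y]$ be general of degrees $2$ and $3$, and let $B$ be the sextic $c^2=a^3$ with six cusps. It has class $12$, so $L(A-T)=0$. The space $L(A)$ is spanned by $1,x,y$ and $z=c/a$, and $z^2=a$ on $B$. With $e:=3a_yz-2c_y$, the solution of the linear system is $q=e/(6z)$. We have $\dv(e)=T-2A$ and $\dv(z)=\Gamma-A$. Hence $\Theta=T$, and $L(\Theta-A)$ has the basis $1/e,\,x/e,\,y/e,\,z/e$.

The first and the last element give a basis of $U$. Multiplication by $z$ maps $1/e$ to $z/e$ and $z/e$ to $a/e$. So $\chi=Z^2-a$ and $N=3$. We get $G^*=Z^3-3aZ$ and $\gamma=2az=2c$. The result is the cubic surface $Z^3-3aZ+2c=0$, whose discriminant is $108(a^3-c^2)$.
\end{example}

\begin{remark}\label{rem:all}
We can also recover the map of $S$ given by the complete system $|H|$, which is an embedding if $f$ is a projection of an embedded surface $S$. Extend $1,x,y,z$ to a basis of $L(A)$, and let $\tilde z$ be one of the new elements. The characteristic polynomial $G_\tau$ of $z+\tau\tilde z$ has degree at most $N$ in $\tau$. We compute it for $\tau=0,\dots,N$ by the two algorithms above, and interpolate. Differentiating the identity $G_\tau(x,y,z+\tau\tilde z)=0$ at $\tau=0$ expresses $\tilde z$ as a function on $S$:
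\[ \tilde z=-\frac{\partial G_\tau/\partial\tau|_{\tau=0}}{\partial G/\partial Z}\,(x,y,z). \]
\end{remark}

\subsection{Parametrization in the Planar Case}

We first recognize the plane from numbers that are now known.

\begin{lemma}\label{lem:plane}
The cover is right equivalent to a planar map of polynomial degree $d$ if and only if $N=d^2$, $b=3d(d-1)$ and $\deg\Theta=9(d-1)^2$.
\end{lemma}

\begin{proof}
The three numbers are $H^2$, $H\cdot R$ and $R^2$, so the conditions are necessary. If they hold, then $K_S^2=9$, and $dK_S+3H$ is orthogonal to $H$ and has square zero. By the Hodge index theorem it is numerically trivial. So $S$ is a del Pezzo surface of degree $9$, that is, a plane.
\end{proof}

Assume from now on that $S=\PP^2$, with $d\ge3$. We say that a divisor $\Delta$ on $R$ is a {\em line divisor} if it is linearly equivalent to a line section of the plane curve $R\subset S$.

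\begin{lemma}\label{lem:forms}
Let $\Delta$ be a line divisor. Then $L(\Delta)$ has a basis of three elements $s_0,s_1,s_2$, and $L(d\Delta-A)$ is spanned by one element $e$. There are unique forms $F_0,F_1,F_2$ of degree $d$ whose values at $(s_0,s_1,s_2)$ are $e,ex,ey$. They define $f$ up to right equivalence.
\end{lemma}

\begin{proof}
The plane curve $R$ has degree $3d-3$. So the restriction $H^0(\OO_{\PP^2}(j))\to H^0(\OO_R(j))$ is bijective for $j<3d-3$, in particular for $j=1$ and $j=d$. Thus $s_0,s_1,s_2$ are the restrictions of homogeneous coordinates on $S$, and $L(d\Delta)$ is identified with the space of forms of degree $d$. The forms defining $f$ restrict to $e',e'x,e'y$ for some function $e'$. Since they have no common zero, $\dv(e')=A-d\Delta$. So $e'$ is a constant multiple of $e$.
\end{proof}

\begin{prop}\label{prop:line}
If $3\nmid d$, write $d=3j+\epsilon$ with $\epsilon=\pm1$. Then $\epsilon\,(A-j(3A-\Theta))$ is a line divisor defined over $k$. If $3\mid d$, then a line divisor can be computed over an extension of $k$ of degree less than $d^4$.
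\end{prop}

\begin{proof}
We have $\OO_R(A)\cong\OO_R(d)$ and $\OO_R(\Theta)\cong\OO_R(3d-3)$. This gives the first statement.

For the second one, we use the osculating spaces of \cite[Section~4.2]{HS}. Choose integers $x^*,y^*$ such that $G(x^*,y^*,Z)$ is squarefree, and adjoin two of its roots. The extension has degree at most $N(N-1)<d^4$. The roots give two points $P_1,P_2\in S$ at which $x,y$ are local coordinates. By Remark~\ref{rem:all}, we can compute the Taylor expansions of the elements of $H^0(S,H)$ at these points. So we can compute the space $O_{i,j}$ of elements vanishing to order at least $j$ at $P_i$, and then
\[ J:=(O_{1,d}\cap O_{2,d-1})+(O_{1,d-1}\cap O_{2,d}). \]
In coordinates on $S$ with $P_1=(0:0:1)$ and $P_2=(0:1:0)$, the two summands are $s_0^{d-1}\langle s_0,s_1\rangle$ and $s_0^{d-1}\langle s_0,s_2\rangle$. Hence $-\min_u\dv(u|_R)$, with $u$ running through a basis of $J$, is a line divisor.
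\end{proof}

So the Diophantine subproblem of~\cite{HS} disappears when $3\nmid d$. For the other degrees, it reflects a true obstruction, namely a Severi--Brauer surface (see~\cite{GHPS} for their parametrization).

\begin{prop}\label{prop:sb}
For every positive multiple $d$ of $3$, there is a curve over $\QQ$ which is the branching curve of an admissible planar map of polynomial degree $d$, but not of one with rational coefficients.
\end{prop}

\begin{proof}
Let $S$ be a Severi--Brauer surface over $\QQ$ without rational points. Embed it over $\QQ$ by $-\frac d3K_S$, and take a generic projection $f$ defined over $\QQ$. Over $\bar\QQ$, this is an admissible planar map of polynomial degree $d$. Suppose that an admissible planar map over $\QQ$ of the same degree has the same branching curve. Algorithm Equation returns the same polynomial for both covers, so they are right equivalent. A cover of degree at least $3$ with symmetric monodromy group has no nontrivial automorphism. Hence the isomorphism $\PP^2\to S$ between the two covers is unique, and so it is defined over $\QQ$. This is impossible.
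\end{proof}

\section{The Complete Algorithm}

So far we have assumed that the cover exists. For an arbitrary input we have to test the result, and this can be done on finitely many lines.

Let $G$ be a squarefree polynomial of total degree $N\ge2$ that is monic of degree $N$ in $Z$. Let $\delta(x_0,x_1,x_2)$ be the discriminant of its homogenization with respect to $Z$. Let $f:S\to\PP^2$ be the finite map from the normalization of the surface $G=0$ in $\PP^3$. For a line $\ell$ on which $\delta$ does not vanish identically, the part of the surface $G=0$ over $\ell$ is a reduced plane curve. We denote its normalization by $C_\ell$.

We choose a line $\ell_0$ that meets the reduced curve $B\cup\{\delta=0\}$ transversally in nonsingular points. For each singular point $Q$ of $B$, we choose a line $\ell_Q$ through $Q$ which is not the tangent of a branch at $Q$ and not contained in $\{\delta=0\}$.

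\begin{lemma}\label{lem:test}
The map $f$ is an admissible cover with branching curve $B$ if and only if the following conditions hold.
\begin{enumerate}[(i)]
\item The differential $dp$ does not vanish at any point of $\Gamma$.
\item The curve $C_{\ell_0}$ is irreducible. The map $C_{\ell_0}\to\ell_0$ has one ramification point, of index $2$, over each point of $B\cap\ell_0$, and no others.
\item For each singular point $Q$ of $B$, the ramification indices greater than $1$ of $C_{\ell_Q}\to\ell_Q$ over $Q$ are the numbers $m_P+1$, one for each branch $P$ of $B$ at $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be admissible with branching curve $B$. Then (i) is part of Lemma~\ref{lem:local}. Suppose that a line passes through $f(P)$, for $P\in R$, and is not the tangent of $P$. Take affine coordinates in which the line is $x=0$. By the proof of Lemma~\ref{lem:local}, its preimage is nonsingular at $P$ and is mapped by $w\mapsto g(0,w)$. The ramification index is one more than the intersection number of $g_w=0$ and $x=0$, so it is $m_P+1$. This gives (iii). It also gives (ii), because the preimage of $\ell_0$ is nonsingular and connected.

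Conversely, assume the three conditions. Then $G$ is irreducible by (ii). As $S$ is a normal surface, $f$ is flat. Its discriminant is a divisor supported in $\{\delta=0\}$, and its formation commutes with restriction to a line. Over a nonsingular point of the support, $f$ is locally a disjoint union of maps $(v,w)\mapsto(v,w^e)$. So $f^{-1}(\ell_0)=C_{\ell_0}$, and (ii) says that the discriminant of $f$ is the reduced curve $B$. Hence, away from the singular points of $B$, the surface $S$ is nonsingular and the ramification curve $R'$ of $f$ maps isomorphically to $B$.

Let $Q$ be a singular point of $B$, and let $C$ be the scheme $f^{-1}(\ell_Q)$. It is flat and generically \'etale over $\ell_Q$, so it is reduced, and its normalization is $C_{\ell_Q}$. The discriminant of $C\to\ell_Q$ has order $\sum_Pm_P$ at $Q$, where $P$ runs through the branches at $Q$. By (iii), the same is true for $C_{\ell_Q}\to\ell_Q$. The difference of the two orders is twice the colength of $\OO_C$ in its normalization over $Q$. So $C$ is nonsingular over $Q$. As $C$ is a Cartier divisor, $S$ is nonsingular over $Q$ too.

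Each ramification point of $C\to\ell_Q$ over $Q$ lies on $R'$. By (iii), there are as many such points as there are branches of $R'$ over $Q$. So $R'$ has exactly one branch at each of its points over $Q$. Take affine coordinates in which $\ell_Q$ is $x=0$. Since $C$ is nonsingular, $f$ has the form $y=g(x,w)$ at such a point. The regular functions $x$ and $g_x$ on $S$ restrict to $x$ and to the slope on the branch $P$. If $m_P=1$, then $x$ is a local coordinate on the branch. If $m_P>1$, then the slope is one, because (i) says that the map to the dual plane is unramified at $P$. In both cases the branch is immersed in $S$. Hence $R'$ is nonsingular.
\end{proof}

We can now assemble the parts.

\floatname{algorithm}{Algorithm}
\renewcommand{\thealgorithm}{DiscToCover}
\begin{algorithm}[H]
\caption{}
\begin{algorithmic}[1]
\Require an absolutely irreducible plane curve $B$ which is not linearly normal and not dual to a nonsingular cubic.
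\Ensure an equation of the admissible cover with branching curve $B$, or ``none''.
\Statex
\State {\bf Choose} coordinates as in Section~1, and {\bf compute} $A$, $T$ and $\Gamma$.
\If{$L(A-T)\ne0$}
\State \Return $\check F(xZ-y,-Z,1)$ if $3\deg T+\deg\Gamma=3b$, and ``none'' otherwise.
\EndIf
\State {\bf Choose} $z\in L(A)\setminus\Lambda$.
\State {\bf Compute} $\Theta$ by Algorithm NormalBundle and $G$ by Algorithm Equation.
\If{a step fails, or $G$ is not a squarefree polynomial of total degree $N\ge2$}
\State \Return ``none''.
\EndIf
\State \Return $G$ if the conditions of Lemma~\ref{lem:test} hold, and ``none'' otherwise.
\end{algorithmic}
\end{algorithm}

Here a step fails if a linear system has no solution, if $q=0$, if $\Theta$ is not integral, if $M$ does not preserve $\FF\mathcal R$, or if $\chi$ is not a polynomial.

For the running time, we use that the following tasks have deterministic algorithms of polynomial bit complexity. The ground field may be any number field that is given as part of the input by a primitive element.
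\begin{itemize}
\item Solving linear systems, and factoring polynomials in one variable~\cite{Lenstra}.
\item Testing a bivariate polynomial for absolute irreducibility~\cite{Kaltofen}; we need this only over $\QQ$.
\item Computing the Puiseux expansions at $x=0$ of the roots of a squarefree polynomial in $x,y$, together with their coefficient fields, up to an order that is given in unary (Chistov~\cite{Chistov}).
\end{itemize}
Let $F(x,y)$ be the equation of $B$. By our choice of coordinates, we may assume that it is monic of degree $b$ in $y$. We represent functions on $B$ by quotients of polynomials, and conjugacy classes of points of $R$ by truncated Puiseux expansions. The $x$-coordinates of the finite zeroes and poles of a function are roots of resultants with $F$, and their orders are bounded by B\'ezout's theorem. So divisors and principal parts of functions can be computed in polynomial time. The next lemma is standard; we give the proof to make the dependence on the input explicit.

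\begin{lemma}\label{lem:rr}
Let $k$ be a number field. Let $D$ be a divisor on $R$ defined over $k$, supported over $x=\infty$ and over the roots of $v\in k[x]$, with multiplicities of absolute value at most $\mu$. Then a basis of $L(D)$ can be computed in time polynomial in $\mu$ and in the sizes of $k$, $F$, $v$ and $D$.
\end{lemma}

\begin{proof}
Let $u\in L(D)$. Then $v^\mu u$ is integral over $k[x]$. Since $F_y$ lies in the conductor, we have $u=V/(v^\mu F_y)$ for a unique polynomial $V(x,y)$ with $\deg_yV<b$. The leading form of a nonzero $V$ cannot vanish at all $b$ points of $A$. Comparing pole orders at $A$, we get $\deg V\le\mu(\deg v+1)+b-1$.

For any $V$ within these degree bounds, $V/(v^\mu F_y)$ has poles only over $x=\infty$ and over the roots of $v\cdot\operatorname{disc}_y(F)$. At these points, membership in $L(D)$ means that polynomially many coefficients of Puiseux expansions vanish. This is a linear system of polynomial size for the coefficients of $V$.
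\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $L(A-T)\ne0$. By Proposition~\ref{prop:vanishing} and Lemma~\ref{lem:exc}, every admissible cover with branching curve $B$ is the tangent scroll, which is not a plane. So (a), (b) and (c) follow from Lemma~\ref{lem:scroll}.

Suppose that $L(A-T)=0$. Then no admissible cover with branching curve $B$ is exceptional. By Theorems~\ref{thm:q} and~\ref{thm:polar}, if such a cover exists, then no step fails and $G$ is an equation of the cover. As $G$ is computed from $B$ and $z$ alone, this proves (a). Together with Lemma~\ref{lem:test}, it proves (b). Statement (c) follows from Lemma~\ref{lem:plane}, Lemma~\ref{lem:forms} and Proposition~\ref{prop:line}.

It remains to prove (d). The computation has a bounded number of stages, so it suffices that each stage is polynomial in the size of its own input.

The bad choices of coordinates, of the lines $\ell_0$ and $\ell_Q$, and of $(x^*,y^*)$ lie in hypersurfaces of polynomially bounded degree. They are recognized by resultants and Puiseux expansions. So we find good choices by searching a grid of small integers.

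The divisors $A,T,\Gamma,\Theta,\Delta$ are obtained from divisors of functions computed before, and Lemma~\ref{lem:rr} provides all the spaces $L(\cdot)$. We take $z$ from the computed basis of $L(A)$. The objects $\check F$, $q$, $\mathcal R$, $M$, $\gamma$ and $F_0,F_1,F_2$ are solutions of linear systems of polynomial size. By Cramer's rule, a basis of $U$ and the polynomial $\chi$ are obtained from ranks and determinants of matrices whose entries are polynomials in at most three variables. We compute these by evaluation and interpolation.

Lemma~\ref{lem:test} needs one irreducibility test, and Puiseux expansions of at most $b^2$ plane curves over number fields of polynomial degree. Finally, for $3\mid d$, Remark~\ref{rem:all} needs polynomially many independent runs of the previous steps. Proposition~\ref{prop:line} then needs Taylor expansions of order $d$ at two points where $\partial G/\partial Z\ne0$, and linear algebra over a field of degree less than $d^4\le b^2$.
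\end{proof}

\begin{remark}
The algorithm also applies in dimension $r\ge3$. Let $f:X\to\PP^r$ be a finite map of degree at least $5$ from a nonsingular irreducible projective variety, with $h^0(f^*\OO(1))>r+1$. Assume that the ramification divisor is integral, nonsingular in codimension one, and birational to the branching hypersurface. Take a line transversal to this hypersurface. The generic plane through the line is defined over $k'=k(t_1,\dots,t_{r-2})$, and its function field is $k(\PP^r)$. By Bertini's theorem, $f$ restricts to an admissible cover of this plane, and this cover has $h^0(H)\ge4$ and $b\ge8$. It has no nontrivial automorphisms, so it has no nontrivial twists. Hence Theorem~\ref{thm:main} over $k'$ gives the function field of $X$ as an extension of $\bar k(\PP^r)$. For generic projections, uniqueness in this setting is due to Kulikov~\cite{K26}.
\end{remark}

\begin{remark}
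Admissibility cannot simply be omitted. Without birationality, one can compose a projection of an abelian surface with different isogenies \cite[Proposition~1]{K23}. If both conditions are dropped, then even the planar solutions cannot be listed in polynomial time.

To see this, let $\phi:\PP^1\to\PP^1$ have degree $d\ge3$ and simple branch points $a_1,\dots,a_{2d-2}$. It induces a planar map of polynomial degree $d$ on $\PP^2=\operatorname{Sym}^2\PP^1$. The branching curve is the diagonal conic together with its tangents at the points $2a_i$, so it depends only on the $a_i$. The preimage of a general tangent consists of $d$ lines, each of which is mapped by $\phi$. So the planar map determines $\phi$ up to right equivalence. By Hurwitz's count of such functions, we get $(2d-2)!\,d^{d-3}/d!$ inequivalent planar maps with the same branching curve.
\end{remark}

\begin{thebibliography}{GHPS06}

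\bibitem[Ati57]{Atiyah} M.~F. Atiyah, \emph{Complex analytic connections in fibre bundles}, Trans. Amer. Math. Soc. \textbf{85} (1957), 181--207.

\bibitem[Cat86]{Catanese} F.~Catanese, \emph{On a problem of Chisini}, Duke Math. J. \textbf{53} (1986), 33--42.

\bibitem[CF11]{CF} C.~Ciliberto and F.~Flamini, \emph{On the branch curve of a general projection of a surface to a plane}, Trans. Amer. Math. Soc. \textbf{363} (2011), 3457--3471.

\bibitem[Chi44]{Chisini} O.~Chisini, \emph{Sulla identit\`a birazionale delle funzioni algebriche di due variabili dotate di una medesima curva di diramazione}, Rend. Ist. Lombardo \textbf{77} (1944), 339--356.

\bibitem[Chi86]{Chistov} A.~L. Chistov, \emph{Polynomial complexity of the Newton--Puiseux algorithm}, Mathematical Foundations of Computer Science 1986, Lecture Notes in Comput. Sci. 233, Springer, 1986, 247--255.

\bibitem[d'A92]{dAlmeida} J.~d'Almeida, \emph{Courbe de ramification de la projection sur $\PP^2$ d'une surface de $\PP^3$}, Duke Math. J. \textbf{65} (1992), 229--233.

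\bibitem[FLLT12]{FLLT} M.~Friedman, R.~Lehman, M.~Leyenson, and M.~Teicher, \emph{On ramified covers of the projective plane II: Generalizing Segre's theory}, J. Eur. Math. Soc. \textbf{14} (2012), 971--996.

\bibitem[For93]{Forsyth} D.~A. Forsyth, \emph{Recognizing algebraic surfaces from their outlines}, Proc. Fourth International Conference on Computer Vision, IEEE, 1993.

\bibitem[GHPS06]{GHPS} W.~A. de~Graaf, M.~Harrison, J.~P\'{\i}lnikov\'a, and J.~Schicho, \emph{A Lie algebra method for rational parametrization of Severi--Brauer surfaces}, J. Algebra \textbf{303} (2006), 514--529.

\bibitem[GLSV19]{GLSV19} M.~Gallet, N.~Lubbes, J.~Schicho, and J.~Vr\v{s}ek, \emph{Reconstruction of surfaces with ordinary singularities from their silhouettes}, SIAM J. Appl. Algebra Geom. \textbf{3} (2019), 472--506.

\bibitem[GLSV21]{GLSV21} M.~Gallet, N.~Lubbes, J.~Schicho, and J.~Vr\v{s}ek, \emph{Reconstruction of rational ruled surfaces from their silhouettes}, J. Symbolic Comput. \textbf{104} (2021), 366--380.

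\bibitem[HS23]{HS} E.~Hoxhaj and J.~Schicho, \emph{How to reconstruct a planar map from its branching curve}, arXiv:2307.09185, 2023.

\bibitem[Kal85]{Kaltofen} E.~Kaltofen, \emph{Fast parallel absolute irreducibility testing}, J. Symbolic Comput. \textbf{1} (1985), 57--67.

\bibitem[Kul99]{K99} Vik.~S. Kulikov, \emph{On Chisini's conjecture}, Izv. Math. \textbf{63} (1999), 1139--1170.

\bibitem[Kul08]{K08} Vik.~S. Kulikov, \emph{On Chisini's conjecture. II}, Izv. Math. \textbf{72} (2008), 901--913.

\bibitem[Kul23]{K23} Vik.~S. Kulikov, \emph{Theorems of Chisini type}, arXiv:2306.10481, 2023.

\bibitem[Kul26]{K26} Vik.~S. Kulikov, \emph{On finite covers of projective spaces, generic outside of codimension three}, arXiv:2610.36908, 2026.

\bibitem[Laz80]{Laz} R.~Lazarsfeld, \emph{A Barth-type theorem for branched coverings of projective space}, Math. Ann. \textbf{249} (1980), 153--162.

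\bibitem[Len83]{Lenstra} A.~K. Lenstra, \emph{Factoring polynomials over algebraic number fields}, Computer Algebra (London, 1983), Lecture Notes in Comput. Sci. 162, Springer, 1983, 245--254.

\bibitem[Mor82]{Mori} S.~Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. \textbf{116} (1982), 133--176.

\bibitem[MP02]{MP} S.~Manfredini and R.~Pignatelli, \emph{Chisini's conjecture for curves with singularities of type $x^n=y^m$}, Michigan Math. J. \textbf{50} (2002), 287--312.

\bibitem[Nem01]{Nem} S.~Yu. Nemirovski, \emph{Kulikov's theorem on the Chisini conjecture}, Izv. Math. \textbf{65} (2001), 71--74.

\bibitem[Per03]{Pereira} R.~Pereira, \emph{Differentiators and the geometry of polynomials}, J. Math. Anal. Appl. \textbf{285} (2003), 336--348.

\bibitem[Seg30]{Segre} B.~Segre, \emph{Sulla caratterizzazione delle curve di diramazione dei piani multipli generali}, Mem. R. Accad. d'Italia \textbf{1} (1930).

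\bibitem[Wah83]{Wahl} J.~M. Wahl, \emph{A cohomological characterization of $\PP^n$}, Invent. Math. \textbf{72} (1983), 315--322.

\end{thebibliography}

\end{document}
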